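\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Img}{Im}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\br}[1]{\overline{#1}}
\newcommand{\mtd}{\widetilde{m}}
\newcommand{\half}{\tfrac12}
\newcommand{\psum}{\sideset{}{'}\sum}

\begin{document}

\title[The Two Remaining 3D Landau-Ginzburg Potentials]{Mahler Measure of the Two Remaining 3D Landau-Ginzburg Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fei found Eisenstein-Kronecker series for the Mahler measures of $23$ of $25$ Landau-Ginzburg potentials of Fano $3$-folds. We give such series for the other two, $V_2$ and $B_1$. They are evaluated at a point of the elliptic curve which is generically of infinite order. We also prove Samart's conjecture that the value for $V_2$ at the singular modulus $1728$ is $\frac12L'(g,0)$, where $g$ is a newform of weight $3$ and level $144$.
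\end{abstract}
\maketitle

\section*{Introduction}
The {\em Mahler measure} $m(f)$ of a Laurent polynomial $f(x_1,x_2,x_3)$ is the mean of $\log|f|$ on the torus $|x_1|=|x_2|=|x_3|=1$. If $b_n$ is the constant term of $f^n$ and $|c|$ is large, then $m(f-c)$ is the real part of
\begin{equation}\label{eq:mtd}
\mtd(c)=\log c-\sum_{n\ge1}\frac{b_n}{nc^n}.
\end{equation}
The method of Villegas \cite{Vi} is to parametrize $c$ by a modular function $c(\tau)$ and to recognize the $\tau$-derivative of $\mtd$ as an Eisenstein series. Bertin \cite{Be}, Rogers \cite{Ro} and Samart \cite{Sa,Sa2} applied it to pencils of $K3$ surfaces.

Fei \cite{Fei} considered $25$ such pencils, which are mirror to Fano $3$-folds. For $23$ of them he wrote $\Re\mtd(c(\tau))$ as a combination of Eisenstein-Kronecker series, and he evaluated it in terms of $L$-functions at the known rational singular moduli. Further evaluations, and comparisons of $\Re\mtd$ with $m$, are in \cite{GPQ,HY,Zh1,Zh2,Men}. These papers all concern families for which the derivative of $\mtd$ is an Eisenstein series.

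The two families excluded from both of Fei's theorems are
$$V_2:\ \frac{(x_1+x_2+x_3+1)^6}{x_1x_2x_3},\qquad B_1:\ \frac{(x_1x_2+x_2x_3+x_3x_1+1)^3}{x_1x_2x_3}.$$
For $V_2$ we have $c=j(\tau)$, and the Eisenstein series is replaced by $E_6/\sqrt{E_4}$, which has branch points in the upper half plane. The same form stops the method of Guillera and Rogers \cite[Section 3]{GR}. Our first result removes the exception from Fei's first theorem. For $z=\alpha\tau+\beta$ with $\alpha,\beta\in\mb{R}$, put
$$H(z,\tau)=\psum_{\lambda=m\tau+n}\cos\big(2\pi(n\alpha-m\beta)\big)\Big(2\Re\frac{1}{\lambda^3\br\lambda}+\frac1{|\lambda|^4}\Big).$$
The series used in \cite{Fei} are the $H(0,d\tau)$.

\begin{theorem}\label{T:EK}
Let $\Img\tau\ge\sqrt3/2$, and let $z$ be any solution of $\wp(z,\tau)=\frac{\pi^2}{3}\sqrt{E_4(\tau)}$. Then for the family $V_2$ we have
$$\Re\mtd(j(\tau))=\frac{\Img\tau}{2\pi^3}\Big(64H(z,\tau)-20H(2z,\tau)+H(4z,\tau)+15H(0,\tau)\Big).$$
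For $B_1$, the value of $\Re\mtd$ at $c=\pm\sqrt{j(\tau)}$ is half of this.
\end{theorem}

\noindent The range of $\tau$ contains the standard fundamental domain, so all $25$ families now have a formula on a whole fundamental domain. The point $z$ is generically of infinite order, and fixed torsion points cannot replace it (Remark \ref{r:torsion}).

As for $L$-values, Fei \cite[Section 5.2]{Fei} records a single conjecture for these two families, which he attributes to Samart \cite[Conjecture 4.11]{Sa0}, and leaves it open. Our second result proves it.

\begin{theorem}\label{T:1728}
Let $g_{144}=q+6q^5+10q^{13}+\cdots$ be the twist of $\eta(4\tau)^6$ by $\chi_{-3}$, a newform of weight $3$ and level $144$. For the family $V_2$ we have
$$\mtd(1728)=\frac12L'(g_{144},0)=\frac{216}{\pi^3}L(g_{144},3).$$
Equivalently,
\begin{gather*}
m\Big(\frac{(1+x_1+x_2)^3(1+x_3)^6}{x_1x_2x_3^3}-1728\Big)=\frac12L'(g_{144},0),\\
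{}_5F_4\big(1,1,\tfrac76,\tfrac32,\tfrac{11}6;2,2,2,2;1\big)=\frac{72}{5}\Big(\log1728-\frac12L'(g_{144},0)\Big).
\end{gather*}
\end{theorem}

\noindent The conjecture has to be read for $\mtd$, as the identities in Fei's tables are. For the polynomial labelled $V_2$ above, the true Mahler measure at $1728$ is strictly larger (Proposition \ref{P:true}). We also show that $\Re\mtd(0)=0$. We do not obtain $L$-value formulas at the other eleven rational singular moduli of $j$; see Section \ref{ss:other}.

Eisenstein-Kronecker series at points of infinite order go back to Mestre and Schappacher \cite{MS}; see also \cite{Wi}. The divisor in Theorem \ref{T:EK} is suggested by Mellit's relations for parallel lines \cite{Mel}, and the proof uses the differential equations of elliptic polylogarithms \cite{Le}. The proof of Theorem \ref{T:1728} is independent of this. As in Beilinson's work \cite{Bei}, the $L$-value comes from a Rankin-Selberg integral. We deform that integral in a real parameter and evaluate it by two difference equations.

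\subsection*{Organization}
Section \ref{S:fam} describes $\mtd$ for the two families and compares it with $m$. Theorem \ref{T:EK} is proved in Section \ref{S:EK}. Section \ref{S:RS} contains the Rankin-Selberg identity, from which Theorem \ref{T:1728} is deduced in Section \ref{S:L}.

\subsection*{Notations and Conventions}
We write $q=e^{2\pi i\tau}$, $y=\Img\tau$ and $D_q=(2\pi i)^{-1}\partial_\tau$. The Eisenstein series $E_k$ have constant term $1$, and $\sqrt{E_4}$ tends to $1$ at $i\infty$. The Weierstrass functions $\wp,\zeta,\sigma$ belong to $\Lambda=\mb{Z}\tau+\mb{Z}$, with invariants $g_2=\frac{4\pi^4}{3}E_4$ and $g_3=\frac{8\pi^6}{27}E_6$. A primed sum omits $\lambda=0$. The Kronecker character is $\chi_d$.

\section{The Families $V_2$ and $B_1$}\label{S:fam}
\subsection{Modular Parametrization}
For $V_2$ we have $b_n=(6n)!/((3n)!\,n!^3)$, so \eqref{eq:mtd} converges for $|c|\ge1728$. The formulas of Fricke and Clausen give $\sum_{n\ge0}b_nj^{-n}=\sqrt{E_4}$ near $i\infty$ (see \cite[5.4]{Za}). Since $D_q\log j=-E_6/E_4$, we get
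\begin{equation}\label{eq:dm}
d\,\mtd(j(\tau))=-2\pi i\,\frac{E_6}{\sqrt{E_4}}\,d\tau,\qquad \Re\mtd(j(\tau))=2\pi y+o(1)\quad(y\to\infty).
\end{equation}
The form $E_4$ has no zero with $y>\sqrt3/2$. Hence \eqref{eq:dm} continues $\mtd(j(\tau))$ analytically, as a function of $\tau$, to this half plane, and continuously to its boundary. This is the function in Theorem \ref{T:EK}.

The square of the polynomial $B_1$ is the polynomial $V_2$ evaluated at $(x_1x_2,x_2x_3,x_3x_1)$, and odd powers of $B_1$ have no constant term. Thus $\Re\mtd(c,B_1)=\frac12\Re\mtd(c^2,V_2)$, as noted in \cite{Fei}. From now on $\mtd$ refers to $V_2$.

\subsection{Comparison with the Mahler Measure}
\begin{proposition}\label{P:true}
Let $f$ be the polynomial $V_2$, and let $f^*=(1+x_1+x_2)^3(1+x_3)^6/(x_1x_2x_3^3)$. Then $m(f^*-c)=\Re\mtd(c)$ for $|c|\ge1728$, and $m(f-c)=\Re\mtd(c)$ for $|c|\ge4096$. However, $m(f-1728)>\mtd(1728)$.
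\end{proposition}
\begin{proof}
The $n$-th powers of $f^*$ and $f$ both have constant term $b_n$. On the torus, $|f^*|\le1728$ and $|f|\le4096$. The equalities follow by expanding the logarithm, and by continuity in $c$ on the boundary circles.

Let $m_\rho$ be the mean of $\log|f-1728|$ on $|x_1|=|x_2|=|x_3|=\rho$. For $\rho=1/3$ we have $|f|\le1728$ there, so $m_{1/3}=\mtd(1728)$. For $x$ in the unit torus put $S=x_1+x_2+x_3$, and let $n(x,\rho)$ count the zeros of $(1+SX)^6-1728x_1x_2x_3X^3$ in $|X|<\rho$. By Jensen's formula, $m_1-m_{1/3}$ is the mean over $x$ of $\int_{1/3}^1(n(x,\rho)-3)\,d\rho/\rho$.

If $|S|<3$, Rouch\'e's theorem gives $n(x,1/3)=3$, so the integrand is nonnegative. At $x=(1,1,1)$ the zeros solve $(1+3X)^2=12\omega X$ with $\omega^3=1$. For $\omega=1$ there is a double zero at $1/3$, and for each other $\omega$ the two zeros have product $1/9$. Hence $n(x,1/2)\ge4$ near $(1,1,1)$, and $m_1>m_{1/3}$.
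\end{proof}

\section{Eisenstein-Kronecker Series at a Non-Torsion Point}\label{S:EK}
\subsection{Fourier Expansions and Differentials}
Let $z=\alpha\tau+\beta\notin\Lambda$ and $u=e^{2\pi iz}$, and let $\mc{B}_k$ be the Bernoulli polynomials. For $k=0,1,2$ put
\begin{multline*}
\Psi_k(z)=\sum_{n\ge0}(\alpha+n)^k\log|1-q^nu|+\sum_{n\ge1}(\alpha-n)^k\log|1-q^n/u|\\
-\frac{2\pi y}{k+2}\mc{B}_{k+2}(\alpha).
\end{multline*}
These functions are real analytic in $(z,\tau)$. They are $\Lambda$-periodic in $z$, because $\log|1-1/u|=\log|1-u|+2\pi y\alpha$. We also put $\Psi_2(0)=\frac{\pi y}{60}+2\sum_{n\ge1}n^2\log|1-q^n|$, so that
\begin{equation}\label{eq:origin}
d\Psi_2(0)=\Re\Big(-2\pi i\,\frac{E_4}{120}\,d\tau\Big).
\end{equation}
The next two lemmas are standard. We prove them to fix the constants.

\begin{lemma}\label{L:fourier}
We have $yH(z,\tau)=4\pi^3\Psi_2(z)$, also for $z=0$.
\end{lemma}
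\begin{proof}
We may assume $0\le\alpha<1$. The terms of $yH$ with $m=0$ give $3y\sum_{n\ne0}n^{-4}\cos2\pi n\alpha=-2\pi^4y\mc{B}_4(\alpha)$. For $m\neq0$ we have
$$y\big(2\Re(\lambda^{-3}\br\lambda^{-1})+|\lambda|^{-4}\big)=-m^{-1}\Img\lambda^{-3}.$$
Combine $\lambda$ with $-\lambda$, and use the Lipschitz formula
$$\sum_{n\in\mb{Z}}\frac{e^{\mp2\pi in\alpha}}{(m\tau+n)^3}=4\pi^3i\sum_{0<\nu\in\pm\alpha+\mb{Z}}\nu^2e^{2\pi i\nu m\tau}\qquad(m\ge1).$$
Summing over $m$ gives $4\pi^3\sum_\pm\sum_{\nu}\nu^2\log|1-e^{2\pi i(\nu\tau\pm\beta)}|$, as required.
\end{proof}

Let $\vartheta$ be the odd Jacobi theta function with zeros at $\Lambda$, and put $Z(z)=\vartheta'(z)/\vartheta(z)+2\pi i\alpha$. Define $\phi_k(z)$ by
\begin{equation}\label{eq:kron}
e^{2\pi i\alpha w}\frac{\vartheta'(0)\vartheta(z+w)}{\vartheta(z)\vartheta(w)}=\sum_{k\ge0}\phi_k(z)\frac{w^{k-1}}{k!}.
\end{equation}
Writing $\vartheta$ in terms of $\sigma$, we see that the left side is
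$$w^{-1}\exp\Big(Zw-\wp\frac{w^2}2-\wp'\frac{w^3}6-\wp''\frac{w^4}{24}+g_2\frac{w^4}{240}+O(w^5)\Big).$$
Since $\wp''=6\wp^2-g_2/2$, this gives
\begin{equation}\label{eq:phi}
\begin{gathered}
\phi_1=Z,\qquad\phi_2=Z^2-\wp,\qquad\phi_3=Z^3-3\wp Z-\wp',\\
\phi_4=Z^4-6\wp Z^2-4\wp'Z-3\wp^2+\tfrac35g_2.
\end{gathered}
\end{equation}

\begin{lemma}\label{L:diff}
For $k=0,1,2$, with $z$ and $\tau$ both varying, we have
$$d\Psi_k=k\Psi_{k-1}\,d\alpha+\Re\Big[\frac1{(2\pi i)^{k+1}}\Big(\frac{\phi_{k+2}}{k+2}\,d\tau+\frac{\phi_{k+1}}{k+1}\,2\pi i(dz-\alpha\,d\tau)\Big)\Big].$$
\end{lemma}
\begin{proof}
By Kronecker's formula \cite{We}, the left side of \eqref{eq:kron} equals $2\pi i\sum_{n\in\mb{Z}}e^{2\pi i(\alpha+n)w}/(q^nu-1)$ for $0<\Img w<y$. Separate the geometric series in the terms $n\ge0$ and expand in $w$. For $k\ge1$ this gives
$$\frac{\phi_k}{k(2\pi i)^k}=\frac{\mc{B}_k(\alpha)}k-\sum_{n\ge0}\frac{(\alpha+n)^{k-1}q^nu}{1-q^nu}+\sum_{n\ge1}\frac{(\alpha-n)^{k-1}q^n/u}{1-q^n/u}.$$
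Now differentiate $\Psi_k$ term by term, using $d(z\pm n\tau)=(\alpha\pm n)d\tau+(dz-\alpha\,d\tau)$ and $\Img(dz-\alpha\,d\tau)=y\,d\alpha$.
\end{proof}

\subsection{The Point with a Horizontal Tangent}
Let $y>\sqrt3/2$, and suppose that $\wp(z)=r:=\frac{\pi^2}3\sqrt{E_4}$. Then $g_2=12r^2$ and $\wp''(z)=0$. Put $s=\wp'(z)$, so that $s^2=-8r^3-g_3$. We have $s\ne0$, since otherwise $r$ would be a double root of the Weierstrass cubic. Put $\ell=-9r^2/s$ and $Z=Z(z)$. The duplication formulas for $\zeta,\wp,\wp'$ give the following values.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|c|}\hline
\text{point}&Z(\cdot)&\wp&\wp'\\ \hline
z&Z&r&s\\ \hline
2z&2Z&-2r&-s\\ \hline
4z&4Z+\ell&\ell^2+4r&s-2\ell^3-12r\ell\\ \hline
\end{array}
\end{equation}
In particular none of these points lies in $\Lambda$. With $(n_1,n_2,n_4)=(64,-20,1)$ and sums over $l\in\{1,2,4\}$, set
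$$S_k=\sum_ln_l\,l^{2-k}\Psi_k(lz),\qquad C_k=\sum_ln_l\,l^{4-k}\phi_k(lz).$$

\begin{lemma}\label{L:C}
We have $S_0=0$. If $X=Z+s/(4r)$, then
$$C_1=64\ell,\quad C_2=128\ell X,\quad C_3=192\ell X^2,\quad C_4=256\ell X^3+72r^2-\frac{36g_3}{r}.$$
\end{lemma}
\begin{proof}
The product formula for $\vartheta$ gives $\Psi_0=\log|\vartheta/\eta|-\pi y\alpha^2$. Since $\sigma(2w)=-\wp'(w)\sigma(w)^4$, the quantity $\Psi_0(2w)-4\Psi_0(w)-\log|\wp'(w)|$ does not depend on $w$. Hence $S_0=16\log|\wp'(2z)/\wp'(z)|=0$.

Substituting \eqref{eq:table} in \eqref{eq:phi} and using $\ell s=-9r^2$, we find $C_1=64\ell$ and
\begin{align*}
C_2&=128\ell Z-288r,\\
C_3&=192\ell Z^2-864rZ-108s,\\
C_4&=256\ell Z^3-1728rZ^2-432sZ+360r^2.
\end{align*}
These equal $128\ell X$, $192\ell X^2$ and $256\ell X^3+36s^2/r+360r^2$ respectively. Finally insert $s^2=-8r^3-g_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:EK}]
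The function $H$ is continuous, and it is even and $\Lambda$-periodic in $z$. So we may assume $y>\sqrt3/2$ and choose any solution $z$. As $y\to\infty$, $\wp(z,\tau)$ tends to $\pi^2/\sin^2\pi z-\pi^2/3$. Since $s\neq0$, there is a holomorphic solution $z(\tau)$ on the half plane with a finite limit at $i\infty$ such that $u\to\sqrt3-2$.

Put $\delta=2\pi i(z'(\tau)-\alpha)$. Lemmas \ref{L:diff} and \ref{L:C} give
\begin{align*}
dS_0&=\Re\big[(2\pi i)^{-1}\,64\ell(X+\delta)\,d\tau\big],\\
dS_1&=S_0\,d\alpha+\Re\big[(2\pi i)^{-2}\,64\ell X(X+\delta)\,d\tau\big],\\
dS_2&=2S_1\,d\alpha+\Re\big[(2\pi i)^{-3}\big(64\ell X^2(X+\delta)+18r^2-9g_3/r\big)\,d\tau\big].
\end{align*}
Since $S_0=0$ and $\ell\ne0$, the first equation forces $X+\delta=0$. The second then shows that $S_1$ is constant. As $y\to\infty$ we have $\alpha=O(1/y)$, and therefore
$$\Psi_1(lz)=-\frac\pi3\,l\alpha y+o(1),\qquad\Psi_2(lz)=\frac{\pi y}{60}+o(1).$$
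Since $\sum n_ll^2=0$, it follows that $S_1=0$.

Now $18r^2-9g_3/r=2\pi^4E_4-8\pi^4E_6/\sqrt{E_4}$. By the third equation and \eqref{eq:origin}, the function $S=2S_2+30\Psi_2(0)$ satisfies
$$dS=\Re\Big(-2\pi i\,\frac{E_6}{\sqrt{E_4}}\,d\tau\Big),\qquad S=2\pi y+o(1).$$
Thus $S=\Re\mtd(j(\tau))$ by \eqref{eq:dm}, and Lemma \ref{L:fourier} finishes the proof.
\end{proof}

\begin{corollary}\label{C:zero}
At $\tau=\omega=e^{2\pi i/3}$, where $j=0$, we have $\Re\mtd=0$.
\end{corollary}
\begin{proof}
Here $z=1/\sqrt{-3}$ has order $3$. The total coefficient of the term $\lambda$ in Theorem \ref{T:EK} is $60$ if $\sqrt{-3}\mid\lambda$, and $-15/2$ otherwise. The terms $\lambda^{-3}\br\lambda^{-1}$ cancel under $\lambda\mapsto\omega\lambda$. The remaining terms give $(60\cdot\frac19-\frac{15}2\cdot\frac89)\sum'|\lambda|^{-4}=0$.
\end{proof}

\begin{remark}\label{r:torsion}
The section $z(\tau)$ has infinite order, since $\sqrt3-2$ is not a root of unity. On the other hand, for constant $\alpha,\beta$ and $d>0$, Lemma \ref{L:fourier} shows that $yH(\alpha d\tau+\beta,d\tau)$ is harmonic on the whole upper half plane. By \eqref{eq:dm}, $\Re\mtd(j(\tau))$ has no such extension. So it is not a finite linear combination of these functions. In particular, Fei's formula cannot hold for $V_2$ or $B_1$ in its original shape.
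\end{remark}

\section{A Rankin-Selberg Identity}\label{S:RS}
\subsection{A Series of Gamma Quotients}
Put
$$P(x)=\frac{\pi}{\Gamma(1-x)^2\,\Gamma(\half+x)^2},\qquad w(x)=P(x)\Big(\frac1x+\frac1{x-\half}\Big).$$
The function $P$ is entire, $P(0)=1$, $P'(0)=4\log2$, and
\begin{equation}\label{eq:P}
\begin{gathered}
P(\half-x)=P(x),\qquad P(x+1)=\frac{x^2P(x)}{(x+\half)^2},\\
P(x)P(x+\half)=\frac{\sin^22\pi x}{4\pi^2x^2}.
\end{gathered}
\end{equation}
Stirling's formula for $\Re x\ge\frac14$ and the symmetry give $P(x)=O(e^{2\pi|\Img x|}/|x|)$ for $|x|\ge1$. For $0<a<\half$ define
$$\mu(a)=\frac12\Big(\frac{P(a)}a+\sum_{k\ge1}\big(w(a+k)-w(a+\half-k)\big)\Big).$$
The following is a case of Dougall's bilateral summation.

\begin{lemma}\label{L:bilateral}
We have $\sum_{k\in\mb{Z}}w(x+k)=2\pi\cot2\pi x$.
\end{lemma}
\begin{proof}
Both sides have simple poles with residue $1$ on $\half\mb{Z}$. Their difference is entire, has period $1$, and is $o(e^{2\pi|\Img x|})$, so it is constant. It changes sign under $x\mapsto\half-x$, so it vanishes.
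\end{proof}

\begin{proposition}\label{P:mu}
We have $\mtd(1728)=\mu(\frac1{12})$ and $P(\frac1{12})^2=E_4(i)$.
\end{proposition}
\begin{proof}
Let $A_n(s)=(s)_n(1-s)_n(\half)_n/n!^3$, so that $A_n(\frac16)=b_n/1728^n$. The formulas of Clausen and Gauss give
$$\sum_{n\ge0}A_n(s)={}_2F_1\big(\tfrac s2,\tfrac{1-s}2;1;1\big)^2=P(\tfrac s2).$$
Taking $s=\frac16$ proves the second claim.

Write $\psi_0=\Gamma'/\Gamma$. For $\Re s>0$ consider the holomorphic functions
\begin{align*}
Y(s)&=3\psi_0(1)-\psi_0(\half)-2\psi_0(s)-\sum_{n\ge1}\frac{A_n(s)}n,\\
T(s)&=\sum_{k\ge0}\frac{P(\frac{s+k}2)+P(\frac{s+k+1}2)}{s+k}=\frac{P(\frac s2)}s+\frac12\sum_{k\ge1}w\Big(\frac{s+k}2\Big).
\end{align*}
Summing the identity $(A_n(s+1)-A_n(s))/n=(A_n(s+1)+A_n(s))/s$ over $n\ge1$ gives
$$Y(s)-Y(s+1)=\frac{P(\frac s2)+P(\frac{s+1}2)}s=T(s)-T(s+1).$$
So $Y-T$ extends to an entire function of period $1$. We have
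$$\frac{|(s)_n(1-s)_n|}{n!^2}\le\prod_{k\ge1}\Big(1+\frac{|s(1-s)|}{k^2}\Big)\le e^{\pi|s(1-s)|^{1/2}}.$$
Hence $Y$ and $T$ are both $O(e^{\pi|\Img s|})$ for $1\le\Re s\le2$, and $Y-T$ is constant.

Clearly $Y(1)=2\log2$. For integers $k\ge1$ we have $w(k)=0$ and $w(-k)=-w(k+\half)$. The constant term at $x=0$ in Lemma \ref{L:bilateral} therefore gives $\sum_{k\ge1}w(k+\half)=4\log2-2$. Thus $T(1)=2\log2$, and $Y=T$.

Finally, $3\psi_0(1)-\psi_0(\half)-\psi_0(\frac16)-\psi_0(\frac56)=\log1728$ and $\psi_0(\frac56)=\psi_0(\frac16)+\pi\cot\frac\pi6$. So $\mtd(1728)=T(\frac16)-\pi\cot\frac\pi6$. By Lemma \ref{L:bilateral} at $x=a+\half$, we have $T(2a)-\pi\cot2\pi a=\mu(a)$.
\end{proof}

\subsection{Three Functions on $X_0(2)$}
We use the classical forms
$$t=64\frac{\eta(2\tau)^{24}}{\eta(\tau)^{24}},\qquad F=\frac{\eta(\tau)^8}{\eta(2\tau)^4},\qquad G=D_q\log t=2E_2(2\tau)-E_2(\tau),$$
with $\log t$ real on the imaginary axis. The function $t$ identifies $\Gamma_0(2)\backslash\mb{H}$ with $\mb{C}^\times$, and it takes the value $-1$ at the elliptic point $\tau_0=(1+i)/2$. We have
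$$G^2=F^2(1+t),\qquad F^2=\sum_{\Gamma_\infty\backslash\Gamma_0(2)}(c\tau+d)^{-4},$$
where $\Gamma_\infty$ is the stabilizer of $i\infty$. Near $i\infty$ we also have $F={}_3F_2(\half,\half,\half;1,1;-t)$ \cite[Chapter 5]{BB}. Let $\iota\in\operatorname{SL}_2(\mb{R})$ act by $\tau\mapsto-1/(2\tau)$. The transformation law of $\eta$ gives
\begin{equation}\label{eq:fricke}
t\circ\iota=1/t,\qquad F|_2\iota=-Ft^{1/2},\qquad G|_2\iota=-G.
\end{equation}

Consider the real analytic Eisenstein series of weight $-2$
$$W_\infty=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(2)}y^3|_{-2}\gamma=\sum\frac{y^3}{(c\tau+d)(c\br\tau+d)^3},\qquad W=W_\infty-W_\infty|_{-2}\iota.$$
Termwise differentiation and \eqref{eq:fricke} give
\begin{equation}\label{eq:W}
\partial_{\br\tau}W=\frac{3i}2\,y^2\,\br{F^2(1-t)},\qquad\partial_\tau^3W=\frac{3i}4\,F^2(1-t).
\end{equation}
The three functions
$$M=|F/G|^2,\qquad N=y^2|F|^2,\qquad\Phi=|F|^2\,W/\br G$$
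are invariant under $\Gamma_0(2)$. We regard them as functions of $\xi=-t\in\mb{C}\setminus\{0,1\}$, so that $M=|1-\xi|^{-1}$. Put $\theta=\xi\partial_\xi$ and $\mc{L}_k=\theta^k-\xi(\theta+\half)^k$, and let $\br{\mc{L}}_k$ be the conjugate operator.

\begin{lemma}\label{L:ODE}
We have $\mc{L}_1M=\br{\mc{L}}_1M=0$, $\mc{L}_3N=\br{\mc{L}}_3N=0$, and
$$\br{\mc{L}}_1\Phi=-\frac3{4\pi}(1+\br\xi)N,\qquad\mc{L}_3\Phi=-\frac3{32\pi^3}(1+\xi)M.$$
\end{lemma}
\begin{proof}
Let $V=G/F$, so that $V^2=1-\xi$ and $\Phi=FW/\br V$. Note that $\theta=G^{-1}D_q$. For any smooth function $h$ we have
$$\mc{L}_1h=V\theta(Vh),\qquad\mc{L}_3(Fh)=\frac{D_q^3h}{FG}.$$
The first identity is immediate. For the second, $\mc{L}_3$ kills the hypergeometric function $F$, and hence by modularity it kills $\tau F$ and $\tau^2F$. So both sides are third order operators in $\partial_\tau$ that kill $1,\tau,\tau^2$, and their leading coefficients agree. The lemma follows from these identities, their conjugates and \eqref{eq:W}.
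\end{proof}

\begin{lemma}\label{L:local}
Each $\varphi\in\{M,N,\Phi\}$ satisfies $\varphi(1/\xi)=|\xi|\varphi(\xi)$, and near $\xi=0$ it is a polynomial in $\log|\xi|$ with real analytic coefficients. Near $\xi=1$, the functions $N$ and $\Phi$ are bounded, and their derivatives of order $k\ge1$ are $O(|1-\xi|^{1-k})$.
\end{lemma}
\begin{proof}
The symmetry follows from \eqref{eq:fricke} and $W|_{-2}\iota=-W$. The first equation in \eqref{eq:W} has a solution $y^3+\sum_{k=0}^2y^k\,\br{h_k(q)}$ with $h_k$ holomorphic at $q=0$. It differs from $W$ by a periodic holomorphic function of polynomial growth, which is a power series in $q$. This gives the statement at $\xi=0$.

The map $\tau\mapsto1-1/(2\tau)$ fixes $\tau_0$ and multiplies $v=(\tau-\tau_0)/(\tau-\br\tau_0)$ by $\pm i$. By the symmetry, it preserves $|\xi|^{1/2}\Phi$. Since $G$ has a simple zero at $\tau_0$, we obtain a convergent expansion
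$$|\xi|^{1/2}\Phi=\sum c_{mn}v^m\br v^{\,n}\qquad(m\ge0,\ n\ge-1,\ m\equiv n\bmod4).$$
Every nonconstant term has $m+n\ge2$. The bounds follow, because $v^2$ is a holomorphic coordinate at $\xi=1$. The same argument applies to $N$.
\end{proof}

\subsection{Evaluating the Convolution}
For $0<a<\half$ write
$$Ft^a=\sum_{\nu}c_\nu q^\nu,\qquad GFt^a=\sum_\nu d_\nu q^\nu,\qquad R(a)=\sum_\nu\frac{c_\nu d_\nu}{\nu^4},$$
where $\nu$ runs over $a+\mb{Z}_{\ge0}$. The coefficients are real. The two $q$-series are cusp forms of weights $2$ and $4$ with a unitary character of $\Gamma_0(2)$. The usual mean square bounds give $\sum_{\nu\le x}|c_\nu d_\nu|=O(x^3)$, so $R(a)$ converges absolutely.

\begin{theorem}\label{T:RS}
For $0<a<\half$ with $a\ne\frac14$, we have
$$R(a)+R(\half-a)=\frac{16\pi^3P(a)^2}{\sin^32\pi a}\,\mu(a).$$
\end{theorem}
\begin{proof}
{\em Step 1: Mellin transforms.} For $\varphi\in\{M,N,\Phi\}$ and $m,n\in\mb{Z}$, consider
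$$\int_{\epsilon<|\xi|<1/\epsilon}\varphi\,|\xi|^{2a}\,\xi^m\,\br\xi^{\,n}\,\frac{dA}{|\xi|^2},$$
where $dA$ is Lebesgue measure. By Lemma \ref{L:local}, as $\epsilon\to0$ this has an expansion consisting of a constant and of terms $\epsilon^{k\pm2a}(\log\epsilon)^l$ with $k\in\mb{Z}$. Let $\hat\varphi(m,n)$ be the constant. If $m+n=0$, it is an absolutely convergent integral over $\mb{C}$.

We may integrate the equations of Lemma \ref{L:ODE} by parts. The boundary terms at $0$ and $\infty$ contribute no constant, since $2a\notin\mb{Z}$. Those on a small circle around $1$ tend to zero, by Lemma \ref{L:local} and because the leading coefficient of $\mc{L}_k$ is $1-\xi$. Hence, for the operators in Lemma \ref{L:ODE},
$$\widehat{\mc{L}_k\varphi}(m,n)=-(a+m)^k\hat\varphi(m,n)+(a+m+\half)^k\hat\varphi(m+1,n),$$
and similarly for $\br{\mc{L}}_k$ in the variable $n$.

{\em Step 2: difference equations.} Put $\gamma_m=(a)_m/(a+\half)_m$ for $m\in\mb{Z}$. By \eqref{eq:P},
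\begin{equation}\label{eq:gamma}
\gamma_m^2=\frac{P(a+m)}{P(a)},\qquad\frac1{(a+m)^2\gamma_m^2}=\frac{4\pi^2P(a)}{\sin^22\pi a}\,P(a+m+\half).
\end{equation}
The homogeneous equations give $\hat M(m,n)=M_0\gamma_m\gamma_n$ and $\hat N(m,n)=N_0\gamma_m^3\gamma_n^3$ for some constants $M_0,N_0$. The first is a complex beta integral:
$$M_0=\int_{\mb{C}}\frac{|\xi|^{2a-2}}{|1-\xi|}\,dA=\pi\frac{\Gamma(a)\Gamma(\half-a)}{\Gamma(1-a)\Gamma(\half+a)}=\frac{2\pi^2P(a)}{\sin2\pi a}.$$
Write $\hat\Phi(m,n)=\gamma_m^3\gamma_nX(m,n)$. By \eqref{eq:gamma}, the two equations for $\Phi$ become
\begin{align*}
X(m,n)-X(m+1,n)&=\frac{3M_0}{32\pi^3}\,\frac{\gamma_m+\gamma_{m+1}}{(a+m)^3\gamma_m^3}=\kappa\,w(a+m+\half),\\
X(m,n)-X(m,n+1)&=\frac{3N_0}{4\pi}\,\frac{\gamma_n^3+\gamma_{n+1}^3}{(a+n)\gamma_n}=\kappa'\Big(\frac{P(a+n)}{a+n}+\frac{P(a+n+1)}{a+n+\half}\Big),
\end{align*}
where $\kappa=3\pi P(a)^2/(4\sin^32\pi a)$ and $\kappa'=3N_0/(4\pi P(a))$.

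{\em Step 3: boundary conditions.} The number $\hat\Phi(-k,k)$ is a Fourier coefficient with respect to $\arg\xi$. By Lemma \ref{L:local}, the first two derivatives of $\Phi$ in $\arg\xi$ are integrable against $|\xi|^{2a-2}dA$. Two integrations by parts and the Riemann-Lebesgue lemma give $\hat\Phi(-k,k)=o(k^{-2})$. Since $|\gamma_k|\asymp|k|^{-1/2}$, we conclude that $X(-k,k)\to0$ as $k\to\pm\infty$.

Sum the difference equations from $(k,-k)$ to $(-k,k)$ and let $k\to\infty$. By Lemma \ref{L:bilateral},
$$0=\kappa'\sum_{n\in\mb{Z}}w(a+n)-\kappa\sum_{m\in\mb{Z}}w(a+m+\half)=(\kappa'-\kappa)\,2\pi\cot2\pi a.$$
So $\kappa'=\kappa$. Summing from $(0,0)$ to $(-k,k)$ instead, we obtain
\begin{equation}\label{eq:chiral}
\hat\Phi(0,0)=X(0,0)=2\kappa\,\mu(a).
\end{equation}

{\em Step 4: unfolding.} With $\tau=x+iy$ we have $dA/|\xi|^2=4\pi^2|G|^2dx\,dy$. Thus
$$\hat\Phi(0,0)=4\pi^2\int_{\Gamma_0(2)\backslash\mb{H}}|Ft^a|^2\,G\,\big(W_\infty-W_\infty|_{-2}\iota\big)\,dx\,dy.$$
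The part containing $W_\infty$ unfolds to
$$4\pi^2\int_0^\infty\sum_\nu c_\nu d_\nu e^{-4\pi\nu y}\,y^3\,dy=\frac3{32\pi^2}R(a).$$
By \eqref{eq:fricke}, the substitution $\iota$ turns $|Ft^a|^2G$ into $-|Ft^{1/2-a}|^2G$. So the other part is $\frac3{32\pi^2}R(\half-a)$. Comparison with \eqref{eq:chiral} proves the theorem.
\end{proof}

\section{$L$-values at Rational Singular Moduli}\label{S:L}
\subsection{Two Hecke Theta Functions}
An ideal $\mathfrak a$ of $\mb{Z}[i]$ prime to $6$ has a unique generator $\lambda^*\equiv1\bmod(2+2i)$. Let $\varepsilon(\lambda)\in\{\pm1,\pm i\}$ be congruent to $\lambda^2$ modulo $3$, and define a Hecke character by $\psi(\mathfrak a)=\varepsilon(\lambda^*)\lambda^*$. It satisfies $\psi(\br{\mathfrak a})=\br{\psi(\mathfrak a)}$.

\begin{lemma}\label{L:theta}
With sums over the ideals prime to $6$, we have
\begin{align*}
F\,(t^{1/12}+t^{5/12})&=\sqrt2\sum\psi(\mathfrak a)\,q^{\mc{N}(\mathfrak a)/12},\\
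GF\,(t^{1/12}+t^{5/12})&=\sqrt2\sum\psi(\mathfrak a)^3q^{\mc{N}(\mathfrak a)/12}.
\end{align*}
\end{lemma}
\begin{proof}
Write $\eta_k=\eta(k\tau)$. Then $Ft^{1/12}=\sqrt2\,\eta_1^6/\eta_2^2$ and $Ft^{5/12}=4\sqrt2\,\eta_2^6/\eta_1^2$. We use the classical expansions (see \cite{LO})
\begin{gather*}
\eta_1=\sum_{m\equiv1\,(6)}\chi_{-4}(m)q^{m^2/24},\qquad\frac{\eta_1^5}{\eta_2^2}=\sum_{n\equiv1\,(6)}nq^{n^2/24},\\
\frac{\eta_2^5}{\eta_1^2}=\sum_{n\equiv1\,(3)}(-1)^{n-1}nq^{n^2/3}.
\end{gather*}
For $(A,B)=(\eta_1,\eta_1^5/\eta_2^2)$ and $(A,B)=(\eta_2,\eta_2^5/\eta_1^2)$ respectively, we have
\begin{equation}\label{eq:bracket}
3B\,D_qA-A\,D_qB=AB\,D_q\log(A^3/B)=\pm\tfrac1{12}\,GAB.
\end{equation}
Note also that if $\lambda=h+ik$ with $h$ odd and $k$ even, then $\lambda^*=\chi_{-4}(h+k)\lambda$.

In the first case put $m=h-k$ and $n=h+k$. Then $h\equiv1$ and $k\equiv0$ modulo $3$, and $h+k$ is odd. So $\mathfrak a=(h+ik)$ runs once over the ideals of norm $\equiv1\bmod12$. By \eqref{eq:bracket}, its contributions to the coefficients of $AB$ and $GAB$ are
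$$\chi_{-4}(h-k)(h+k),\qquad\chi_{-4}(h-k)\big((h^3-3hk^2)+(k^3-3kh^2)\big).$$
Average these over $k\mapsto-k$. If $k$ is even, then $\psi(\mathfrak a)=\chi_{-4}(h-k)(h+ik)$, and only the first summands survive. If $k$ is odd, then $\psi(\mathfrak a)=\chi_{-4}(h-k)(k-ih)$, and only the second summands survive. In both cases we get $\Re\psi(\mathfrak a)$ and $\Re(\psi(\mathfrak a)^3)$.

In the second case, the ideals $\mathfrak a=(m+2ni)$ and their conjugates run once over the ideals of norm $\equiv5\bmod12$. Here $\psi(\mathfrak a)=i\chi_{-4}(m)(-1)^n(m+2ni)$, so
$$2\Re\psi(\mathfrak a)=4\chi_{-4}(m)(-1)^{n-1}n,\qquad2\Re(\psi(\mathfrak a)^3)=(4n^2-3m^2)\cdot2\Re\psi(\mathfrak a).$$
By \eqref{eq:bracket}, these are the contributions of $(m,n)$ to $4AB$ and $4GAB$.
\end{proof}

\subsection{The Value at $1728$}
\begin{proof}[Proof of Theorem \ref{T:1728}]
At a prime $p\ge5$, the Euler factors of $L(\psi,s)$ and $L(\psi^3,s)$ have determinants $p$ and $p^3$. Lemma \ref{L:theta} and Rankin's Euler product \cite[Lemma 1]{Sh} therefore give
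$$R(\tfrac1{12})+R(\tfrac5{12})=2\cdot12^4\,\frac{L(\psi^4,4)\,L(\psi^2,3)}{\zeta(4)(1-2^{-4})(1-3^{-4})},$$
where $\zeta$ is now the Riemann zeta function and the $L$-series run over the ideals prime to $6$.

We have $\psi^2(\mathfrak a)=\chi_{-3}(\mc{N}(\mathfrak a))(\lambda^*)^2$. Since $\eta(4\tau)^6=\sum\lambda^2q^{|\lambda|^2}$, summed over $\lambda\equiv1\bmod(2+2i)$, it follows that $L(\psi^2,s)=L(g_{144},s)$. Next, $\psi^4((\lambda))=\lambda^4$. Removing the Euler factors at $1+i$ and $3$ from $\frac14\sum'\br\lambda^{-4}=\frac12\zeta(4)E_4(i)$, we find
$$L(\psi^4,4)=\tfrac12\zeta(4)E_4(i)\cdot\tfrac54\,(1-3^{-4}).$$
Hence
$$R(\tfrac1{12})+R(\tfrac5{12})=\tfrac43\cdot12^4\,E_4(i)\,L(g_{144},3).$$
By Theorem \ref{T:RS} and Proposition \ref{P:mu}, the left side equals $128\pi^3E_4(i)\,\mtd(1728)$. So $\mtd(1728)=216\pi^{-3}L(g_{144},3)$.

The form $\eta(4\tau)^6$ has root number $1$, so its twist has root number $\chi_{-3}(16)\chi_{-4}(3)(i\sqrt3)^2/3=1$. Thus $(6/\pi)^s\Gamma(s)L(g_{144},s)$ is invariant under $s\mapsto3-s$, and $L'(g_{144},0)=432\pi^{-3}L(g_{144},3)$. The two reformulations follow from Proposition \ref{P:true} and from \eqref{eq:mtd}.
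\end{proof}

\subsection{The Other Singular Moduli}\label{ss:other}
Among the thirteen rational singular values of $j$, only $0$ is a square. So $c=0$ is the only rational singular modulus for $B_1$, and Corollary \ref{C:zero} settles it. At the singular points $c=\pm24\sqrt3$ of that family, Theorem \ref{T:1728} gives $\Re\mtd(c,B_1)=\frac14L'(g_{144},0)$.

For $V_2$ we have treated $j=0$ and $j=1728$. At the other eleven values, Theorem \ref{T:EK} gives an exact lattice sum, but we cannot convert it into $L$-values. What follows is an expectation and is not proved here. The periods are those of the symmetric square of an elliptic curve twisted by $\sqrt{j(j-1728)}$. For discriminant $D$, Beilinson's conjectures therefore suggest a rational combination of $L'(g,0)$ and $L'(\chi_{d'},-1)$, where $g$ is the correspondingly twisted CM newform and $d'$ is the discriminant of $K=\mb{Q}(\sqrt{Dj(j-1728)})$. Unlike in Fei's tables, $d'$ need not divide $D$. For example, $D=-12$ gives $d'=-15$. On the Dirichlet side, the recent preprint \cite[Theorem 4.1]{Fr} uses a toric $K3$ regulator to attach a class in $\mathrm{CH}^2(K,3)$ to such CM points.

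\end{document}
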